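# The Complete Hirota Hierarchy of a Toroidal Lie Algebra of Type A

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all Hirota equations satisfied by the solitons of the toroidal covers of $sl_\ell$, for every $\ell$ and any number of loop variables. For two loop variables, a case that includes the extended KdV hierarchy, they are exactly the initial forms of the equations of the KP hierarchy. We also prove that in every simply-laced type the equations given by the generalized Casimir operators span a subspace of infinite codimension.

## 0. Introduction.

The aim of this article is to find all Hirota bilinear equations satisfied by the solitons of a toroidal Lie algebra of type $A$.

For affine algebras this problem has a classical answer. The Casimir operator produces a hierarchy [KW], and it produces every bilinear equation. This follows from Kostant's argument: its kernel on the tensor square of the basic module is generated by the highest weight vector [PK]. For the KP hierarchy Sato counted the equations. There are $p(w-1)$ of weight $w$, where $p$ is the partition function ([S], [DJKM]).

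Billig [B2] carried the Casimir construction over to the toroidal modules of [B1]. For $sl_2$ he obtained an extension of the KdV hierarchy and its $N$-soliton solutions. Iohara, Saito and Wakimoto [ISW] wrote out Casimir equations in types $A$, $D$, $E$. Ikeda and Takasaki [IT] found a fermionic bilinear identity and a Lax formalism for $sl_\ell$, and Wu and Yang [WY] treated the homogeneous realization with many variables. These papers construct equations that the solitons satisfy, but do not decide whether there are others.

We show that there are infinitely many others, in every simply-laced type. In type $A$ we find them all. For the extended KdV hierarchy, the number of independent Hirota polynomials modulo all equations has the generating function
$$\prod_{j\ge1}\frac{(1+q^{2j})(1+tq^{2j-1})}{1-t^2q^{2j-2}},$$
where $q$ marks the degree and $t$ the number of derivatives in the new variables. We give a similar formula for every $sl_\ell$.

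Billig noticed that his equation
$$H_0H_1^3+2H_0H_3-6H_1H_2=0$$
is a relabeling of the second KP equation, and suggested that a larger Lie algebra may lie behind it. We prove that the whole space of toroidal equations is a degeneration of the space of KP equations, for each $\ell$.

Completeness here refers to linear spans of Hirota polynomials. We make no claim about sets of solutions, and the exact count in types $D$ and $E$ is left open.

Section 1 translates the problem into representation theory and reduces it to one new loop variable. Section 2 treats $sl_2$ by an elementary argument. Section 3 gives the count for $sl_\ell$ and the relation with KP. In Section 4 we prove that the Casimir equations are incomplete and exhibit a missing equation. The proof of the count for $\ell\ge3$ is in the Appendix.

## 1. Solitons and their Hirota equations.

Let $\dot{\mathfrak g}$ be a simple Lie algebra of type $A$, $D$ or $E$ with Coxeter number $h$, and let $\hat{\mathfrak g}$ be its affinization. We take the basic module in the principal realization $L=\mathbb C[x_b]$, where $b$ runs over the positive exponents of $\hat{\mathfrak g}$ with multiplicities [Kac]. The vertex operators $A^\alpha(z)$ are normalized by $A^\alpha(z)1=\exp\sum_b\lambda^\alpha_bz^bx_b$. They satisfy
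$$A^\alpha(z)A^\beta(z')=a_{\alpha\beta}(z,z')\,{:}A^\alpha(z)A^\beta(z'){:}$$
with rational functions $a_{\alpha\beta}(z,z')=a_{\beta\alpha}(z',z)$.

Fix $n\ge1$ and put
$$\zeta=z^h,\qquad y_\nu(\zeta)=\sum_{k\ge0}y_{\nu k}\zeta^k,\qquad \nu=1,\dots,n.$$
In the notation of [B2], $y_{\nu0}=\ln q_\nu$ and $y_{\nu k}=u_{\nu k}$. On vectors independent of the variables $v_{\nu k}$ of that paper, the toroidal vertex operators are $A^\alpha(z)e^{\mathbf r\cdot y(\zeta)}$. The $N$-soliton functions are
$$\tau=\sum_{S\subset\{1,\dots,N\}}\ \prod_{i\in S}c_ie^{\xi_i}\prod_{i<j\in S}a_{ij},\qquad \xi_i=\sum_b\lambda_b^{\alpha_i}z_i^bx_b+\mathbf r_i\cdot y(z_i^h),\tag{1.1}$$
where $a_{ij}=a_{\alpha_i\alpha_j}(z_i,z_j)$.

Let $I$ be the space of polynomials $P$ in the Hirota derivatives $H_b$, $H_{\nu k}$ such that $P(H)\,\tau\cdot\tau=0$ for all functions (1.1). We call $I$ the *complete hierarchy*. It contains all odd polynomials, which give trivial equations.

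We assign *degree* $b$ to $x_b$ and $H_b$, and degree $hk$ to $y_{\nu k}$ and $H_{\nu k}$. The *order* of a monomial is its number of factors $y_{\nu k}$, or $H_{\nu k}$. Hirota polynomials pair with $W=\mathbb C[x,y]$ by $\langle P,f\rangle=P(\partial)f(0)$.

Consider the coefficient of $\prod_{i\in T}c_i^2\prod_{i\in S}c_i$ in $P(H)\,\tau\cdot\tau$. Up to a nonzero factor and a renumbering, it equals $\langle P,G_{|S|}\rangle$, where
$$G_N=\sum_{\sigma\in\{\pm1\}^N}\ \prod_{i<j,\ \sigma_i=\sigma_j}a_{ij}\ \exp\sum_i\sigma_i\xi_i .\tag{1.2}$$
Expand each $G_N$ in powers of the $\mathbf r_i$, and in the region $|z_1|>\dots>|z_N|$. The coefficients span a subspace $M\subset W$, graded by order and degree, and $I=M^\perp$. Thus $M$ is dual to the space of Hirota polynomials modulo $I$.

Write $L\otimes L=\mathbb C[x',x'']$ with $x'=\tilde x+x$ and $x''=\tilde x-x$. The algebra $\hat{\mathfrak g}$ acts diagonally. For $X\in\dot{\mathfrak g}$, let $X(\zeta)=\sum_k X_k\zeta^{-k-1}$ be the current of the homogeneous realization, and put $\bar X(\zeta)=X(\zeta)\otimes1-1\otimes X(\zeta)$.

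**Proposition 1.** *The space $\mathcal M=\mathbb C[\tilde x]\otimes M$ is spanned by the coefficients of*
$$y_{\nu_1}(\zeta_1)\bar X_1(\zeta_1)\cdots y_{\nu_m}(\zeta_m)\bar X_m(\zeta_m)\,u,\qquad u\in U(\hat{\mathfrak g})(1\otimes1).\tag{1.3}$$

Proof. Let $\mathcal M_1$ be the subspace generated from $1\otimes1$ by the coefficients of the operators
$$(A^\alpha(z)\otimes1)e^{\mathbf r\cdot y(\zeta)}+(1\otimes A^\alpha(z))e^{-\mathbf r\cdot y(\zeta)}.\tag{1.4}$$
A product of $N$ such operators, applied to $1\otimes1$, equals $G_N$ at $\tilde x=0$. The terms of (1.4) of order zero in $\mathbf r$ generate $\hat{\mathfrak g}$. Hence $\mathcal M_1$ is stable under $\tilde x_b$ and $\partial/\partial\tilde x_b$, and so $\mathcal M_1=\mathbb C[\tilde x]\otimes M$.

Let $\mathcal M_2$ be the span in the statement. We have $[X_k,\bar Y(\zeta)]=\zeta^k\overline{[X,Y]}(\zeta)$. So $\mathcal M_2$ is the subspace generated from $1\otimes1$ by $\hat{\mathfrak g}$ and the coefficients of the fields $y_\nu\bar X$. These coefficients are obtained by commuting $\hat{\mathfrak g}$ with the terms of (1.4) linear in $\mathbf r$. Thus $\mathcal M_2\subset\mathcal M_1$.

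Conversely, $\mathcal M_2$ is stable under
$$\sum_ky_{\nu k}\big(\partial/\partial x'_{1+hk}-\partial/\partial x''_{1+hk}\big).$$
Commutation with this operator multiplies $A^\alpha(z)\otimes1\pm1\otimes A^\alpha(z)$ by $\lambda_1^\alpha z\,y_\nu(\zeta)$ and reverses the sign between the two terms. Since $\lambda^\alpha_1\ne0$, repeated commutation gives all Taylor coefficients of (1.4). Hence $\mathcal M_1\subset\mathcal M_2$. ∎

Next we reduce the problem to $n=1$. For $\mathbf m=(m_1,\dots,m_n)$ with sum $m$, put
$$R=\mathbb C[\zeta_1,\dots,\zeta_m],\qquad \Lambda=R^{S_m},\qquad R_{\mathbf m}=R^{S_{m_1}\times\dots\times S_{m_n}},\qquad B=\mathbb C[H_b].$$
Apply a Hirota polynomial of order $m_\nu$ in each $y_\nu$ to the product $y_{\nu_1}(\zeta_1)\cdots y_{\nu_m}(\zeta_m)$, where $(\nu_i)=(1^{m_1},\dots,n^{m_n})$. This identifies such polynomials with $B\otimes R_{\mathbf m}$. Let $I_{\mathbf m}$ be the space of equations among them, and let $I_m\subset B\otimes\Lambda$ be the corresponding space for $n=1$.

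**Proposition 2.** *$I_m$ is a $\Lambda$-submodule, and $I_{\mathbf m}=R_{\mathbf m}\otimes_\Lambda I_m$. In particular, the generating function of $I_{\mathbf m}$ by degree is that of $I_m$ multiplied by the Gaussian multinomial coefficient $\left[{m\atop m_1,\dots,m_n}\right]_{q^h}$.*

Proof. Let $K$ consist of those $P\in B\otimes R$ whose pairing with every $\bar X_1(\zeta_1)\cdots\bar X_m(\zeta_m)u$ vanishes at $\tilde x=0$. These pairings are rational functions and depend $R$-linearly on $P$. By locality, $K$ is stable under $S_m$. By Proposition 1, $I_{\mathbf m}=K\cap(B\otimes R_{\mathbf m})$ and $I_m=K^{S_m}$.

By Galois descent, $K/RI_m$ is a torsion module. On the other hand, $(B\otimes\Lambda)/I_m$ is torsion-free, and $R$ is finite and free over $\Lambda$. So $(B\otimes R)/RI_m$ is torsion-free, and $K=RI_m=R\otimes_\Lambda I_m$.

Now take invariants under $S_{m_1}\times\dots\times S_{m_n}$. The ring $R_{\mathbf m}$ is free over $\Lambda$, and the degrees of a basis are counted by the Gaussian multinomial coefficient. ∎

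In Sections 2 and 3 we therefore take $n=1$. We write $y_k$ for $y_{1k}$, $H_{hk}$ for $H_{1k}$, and $M_{m,d}$ for the component of $M$ of order $m$ and degree $d$.

## 2. The extended KdV hierarchy.

For $\dot{\mathfrak g}=sl_2$ we have
$$\xi_i=2\sum_{j\ \rm odd}z_i^jx_j+r_iy(z_i^2),\qquad a_{ij}=\Big(\frac{z_i-z_j}{z_i+z_j}\Big)^2 .$$
We use the neutral fermion
$$\Gamma(z)=\sum_k\Gamma_kz^k=\exp\Big(2\sum_{j\ \rm odd}z^jx_j\Big)\exp\Big(-\sum_{j\ \rm odd}\frac{z^{-j}}j\frac\partial{\partial x_j}\Big).$$
Its even and odd parts play the role of the fermions in the level two construction of [LW]. We recall its properties from [J]:

- $\Gamma(z)\Gamma(z')=\frac{z-z'}{z+z'}\,{:}\Gamma(z)\Gamma(z'){:}$, and hence $\{\Gamma_k,\Gamma_l\}=2(-1)^k\delta_{k+l,0}$.
- $\Gamma_01=1$, and $\Gamma_k1=0$ for $k<0$.
- The Schur $Q$-functions $Q_\lambda=\Gamma_{\lambda_1}\Gamma_{\lambda_2}\cdots1$, with $\lambda$ a strict partition, form a basis of $\mathbb C[x_1,x_3,\dots]$.
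- If $Q_\lambda(H)$ denotes the value of $Q_\lambda$ at $x_j=H_j/2j$, then $\langle Q_\lambda(H),Q_\mu\rangle=2^{l(\lambda)}\delta_{\lambda\mu}$, where $l(\lambda)$ is the number of parts.

Define
$$\sum_ks_k\zeta^k=y(\zeta)^2,\qquad \gamma_k=\Gamma_k\ \ (k\text{ even}),\qquad \gamma_k=\sum_{j\ge0}y_j\Gamma_{k-2j}\ \ (k\text{ odd}).$$
Operators $\gamma_k$ with indices of different parity anticommute. The remaining relations are
$$\{\gamma_k,\gamma_l\}=2\delta_{k+l,0}\ \ (k,l\text{ even}),\qquad\{\gamma_k,\gamma_l\}=-2s_{(k+l)/2}\ \ (k,l\text{ odd}),\tag{2.1}$$
with $s_k=0$ for $k<0$. For a partition $\mu$ and a strict partition $\lambda$, write $s_\mu=\prod_i s_{\mu_i}$, $y_\mu=\prod_iy_{\mu_i}$ and $\gamma_\lambda=\gamma_{\lambda_1}\gamma_{\lambda_2}\cdots$. Let $b(\lambda)$ be the number of odd parts of $\lambda$.

**Theorem 3.** *The vectors $s_0^c\,s_\mu\gamma_\lambda1$, $c\ge0$, form a basis of $M$. Consequently*
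$$\sum_{m,d}\dim M_{m,d}\,t^mq^d=\prod_{j\ge1}\frac{(1+q^{2j})(1+tq^{2j-1})}{1-t^2q^{2j-2}}.\tag{2.2}$$

Proof. Put $\Phi(z,r)=\Gamma(z)e^{ry(z^2)}+\Gamma(-z)e^{-ry(z^2)}$. Comparing the terms for each choice of signs in (1.2), we get
$$G_N=\prod_{i<j}\frac{z_i-z_j}{z_i+z_j}\ \Phi(z_1,r_1)\cdots\Phi(z_N,r_N)1 .$$
The scalar factor does not affect orthogonality to a Hirota polynomial. So $M$ is generated from $1$ by the coefficients of $\Phi$.

Up to a constant, the coefficient of $r^{2a}$ in $\Phi$ is $y(z^2)^{2a}\sum_{k\ \rm even}\gamma_kz^k$, and that of $r^{2a+1}$ is $y(z^2)^{2a}\sum_{k\ \rm odd}\gamma_kz^k$. The $s_k$ are anticommutators of the $\gamma_k$, so $M$ is generated from $1$ by the $\gamma_k$ and $s_k$. We have $\gamma_01=1$ and $\gamma_k1=0$ for $k<0$. The relations (2.1) now show that the stated vectors span $M$.

For $k\ge1$ we have $s_k=2y_0y_k+\dots$, and for odd $k$ we have $\gamma_k=y_0\Gamma_k+\dots$. In both cases the omitted terms do not contain $y_0$. Therefore
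$$s_0^cs_\mu\gamma_\lambda1=2^{l(\mu)}\,y_0^{2c+l(\mu)+b(\lambda)}\,y_\mu Q_\lambda+(\text{lower powers of }y_0).\tag{2.3}$$
These leading terms are linearly independent, so the vectors form a basis. Counting them gives (2.2). ∎

The polynomials $E_{a,\mu,\lambda}=H_0^a\prod_iH_{2\mu_i}\cdot Q_\lambda(H)$ form a basis of all Hirota polynomials. Put $\delta=l(\mu)+b(\lambda)-a$, and call the triple $(a,\mu,\lambda)$ *standard* if $\delta\in\{0,-2,-4,\dots\}$.

**Corollary 4.** *For each non-standard triple there is a unique equation in $I$ of the form*
$$E_{a,\mu,\lambda}+(\text{a combination of standard }E_{a',\mu',\lambda'}\text{ with }a'>a).$$
*These equations form a basis of $I$. The non-trivial ones are those with $\delta=2,4,6,\dots$*

Proof. The $E_{a,\mu,\lambda}$ are dual, up to constants, to the $y_0^ay_\mu Q_\lambda$. The leading terms in (2.3) are exactly those with standard triples. In each order and degree, orthogonality to $M$ is therefore a triangular system for the standard coefficients. Finally, the parity of $E_{a,\mu,\lambda}$ is that of $\delta$. ∎

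**Remark.** In order zero, Corollary 4 says that the KdV equations are spanned by the $Q_\lambda(H)$ with $\lambda$ having an odd part. This statement appears as a conjecture in [ASY].

In degree 5, the triples with $\delta=2$ give three equations of order one, in agreement with (3.8)–(3.10) of [B2]. They also give one equation of order three:
$$H_0^3(H_1^5+20H_1^2H_3+24H_5)-40H_0^2H_2(H_1^3+2H_3)-120H_0^2H_1H_4+240H_0H_1H_2^2=0 .$$

## 3. The $sl_\ell$ hierarchies as degenerations of KP.

Let $\dot{\mathfrak g}=sl_\ell$. Put $\rho=q^\ell$ and $(a;\rho)_\infty=\prod_{i\ge0}(1-a\rho^i)$.

**Theorem 5.** *For $\ell\ge3$,*
$$\sum_{m,d}\dim M_{m,d}\,t^mq^d=\frac{(t\rho;\rho)_\infty}{(q;q)_\infty(t^2;\rho)_\infty}\sum_{k\ge0}q^{k^2}(1-q^{2k+1})\prod_{i=1}^k\frac{t-\rho^i}{1-t\rho^i}.\tag{3.1}$$

The proof is given in the Appendix. Together with Theorem 3 and Proposition 2, this counts the equations for all $\ell\ge2$ and all $n$.

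For example, when $\ell=3$ the coefficient of $t$ in (3.1) is $q+q^2+q^3+2q^4+\cdots$. There are three even monomials of order 1 and degree 4, so they satisfy exactly one equation. This is the equation in Example 5 of [IT].

The KP solitons have the form (1.1) with
$$\xi_i=\sum_{j\ge1}(z_i^j-z_i'^{\,j})T_j,\qquad a_{ij}=\frac{(z_i-z_j)(z_i'-z_j')}{(z_i-z_j')(z_i'-z_j)}.\tag{3.2}$$
Let $I_{KP}$ be the space of their Hirota equations, written in the derivatives $D_j$ with respect to $T_j$. We give $D_j$ weight $j$.

**Theorem A** ([S], [DJKM]). *The KP bilinear identity gives $p(w-1)$ linearly independent elements of $I_{KP}$ of weight $w$.*

Indeed, the identity says that $\tau(T)\tau(-T)$ is killed by the residue of $\exp(2\sum z^jT_j)\exp(-\sum z^{-j}\partial_j/j)$. This residue is the raising operator of $sl_2$ in the basic $\widehat{sl}_2$-module, restricted to the zero weight space. So it maps the polynomials of weight $w$ onto those of weight $w-1$.

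The toroidal solitons for $sl_\ell$ have the same $a_{ij}$ as in (3.2), with $z_i'=\omega_iz_i$, $\omega_i^\ell=1$, $\omega_i\neq1$. Their phases are
$$\xi_i=\sum_{\ell\nmid j}(z_i^j-z_i'^{\,j})x_j+r_iy(z_i^\ell).$$
Given a nonzero polynomial $P(D)$, substitute
$$D_j=H_j\quad(\ell\nmid j),\qquad D_{\ell k}=\varepsilon k\,H_{\ell(k-1)}\quad(k\ge1).$$
The *initial form* ${\rm in}\,P$ is the coefficient of the lowest power of $\varepsilon$ that occurs. Under this substitution, a monomial of order $m$ and degree $d$ has weight $w=d+\ell m$.

**Theorem 6.** *For every $\ell\ge2$, the complete hierarchy $I$ is spanned by the initial forms of the elements of $I_{KP}$. It has exactly $p(w-1)$ linearly independent equations of weight $w$, whatever the value of $\ell$.*

Proof. In (3.2), choose $z_i'$ near $\omega_iz_i$ so that $z_i'^{\,\ell}=z_i^\ell-\varepsilon r_i$. Then
$$z_i^{\ell k}-z_i'^{\,\ell k}=\varepsilon k\,r_iz_i^{\ell(k-1)}+O(\varepsilon^2).$$
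The other differences $z_i^j-z_i'^{\,j}$ and the $a_{ij}$ tend to their toroidal values as $\varepsilon\to0$. For $P\in I_{KP}$, the lowest order term in $\varepsilon$ of the KP condition $\langle P,G_N\rangle=0$ is the toroidal condition $\langle{\rm in}\,P,G_N\rangle=0$. Hence ${\rm in}\,P\in I$.

The initial forms of a finite-dimensional space span a space of the same dimension. By Theorem A, we have obtained at least $p(w-1)$ independent elements of $I$ of weight $w$.

Now put $t=q^\ell$ in (2.2) or (3.1). In (3.1) only the term $k=0$ survives. Both formulas become $\prod_{j\ge2}(1-q^j)^{-1}$, so $M$ has dimension $p(w)-p(w-1)$ in weight $w$. Since $W$ has dimension $p(w)$ in that weight, $I$ has dimension exactly $p(w-1)$. ∎

For $\ell=2$, the initial form of the second KP equation $D_1^3D_2+2D_2D_3-3D_1D_4$ is Billig's equation displayed in the Introduction. Theorem 6 also shows that the equation $H_1^3H_2-H_0H_1^2H_3=0$ of [B2] is the initial form of a KP equation of weight 7.

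## 4. Equations beyond the Casimir hierarchy.

We return to arbitrary simply-laced $\dot{\mathfrak g}$ and arbitrary $n$. Let $C$ be the span of the Hirota equations obtained from $\Omega_k(\tau\otimes\tau)=0$, $k\ge-1$, where $\Omega_k$ are the generalized Casimir operators (2.14) of [B2].

Let $\Omega^0(z)$ be the Casimir series for $n=0$. It acts only on the variables $x$. Denote by $\natural$ the substitution $y_{\nu0}\mapsto-\sum_{k\ge1}y_{\nu k}\zeta^k$, so that $y_\nu(\zeta)^\natural=0$. The Hirota form derived in Section 3 of [B2] shows that $f\in W$ is orthogonal to $C$ if and only if
$$\Big[\Omega^0(z)f-2\sum_\nu\zeta\,\frac{dy_\nu}{d\zeta}\sum_{k\ge0}\zeta^{-k}\frac{\partial f}{\partial y_{\nu k}}\Big]^\natural=O(\zeta^2).\tag{4.1}$$
Here we have dropped the terms of that form containing $v$, which are $O(\zeta^2)$, and the factor containing $\epsilon$, which is $1+O(\zeta)$.

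The constant $f=1$ satisfies (4.1). Indeed, $\Omega^0_k(1\otimes1)$ vanishes for $k>0$ by degree, and for $k=0$ by the normalization in [B2]. For $k=-1$ it is a $\dot{\mathfrak g}$-invariant vector in $\dot{\mathfrak g}\oplus\dot{\mathfrak g}$, so it vanishes too. Since the $\Omega_k$ commute with the toroidal algebra, $C\subset I$.

**Theorem 7.** *For every simply-laced $\dot{\mathfrak g}$ and every $n\ge1$, the subspace $C$ has infinite codimension in $I$. More precisely, for each $j\ge4$ there is an equation of order $6$ and degree $hj$ that lies in $I$ but not in $C$.*

Proof. Let $g_j$ be the coefficient of $\zeta^j$ in $y_1(\zeta)^3$, and put $f_j=g_0g_j$. It is enough to show that $f_j\in C^\perp$ and $f_j\notin M$ for $j\ge4$.

Write $y_1(\zeta)^2=\sum_i s_i\zeta^i$. Then
$$\sum_k\zeta^{-k}\frac{\partial g_j}{\partial y_{1k}}=3\zeta^{-j}\Big(y_1(\zeta)^2-\sum_{i>j}s_i\zeta^i\Big),$$
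and this becomes $O(\zeta)$ after the substitution $\natural$. By the Leibniz rule, multiplication by $g_j$ preserves the solutions of (4.1). Hence $f_j\in C^\perp$.

To show that $f_j\notin M$, fix $\beta\ne0$ and put $a=\beta^2$. On the projective line with coordinate $Y$, the function $\zeta=Y^2-a$ is a local parameter at both points $Y=\pm\beta$. Laurent expansion at these points gives a projective action of $\dot{\mathfrak g}\otimes\mathbb C[Y,\zeta^{-1}]$ on $L\otimes L$. Its cocycle is the sum of the two residues, which is minus the residue at infinity.

Let $\Psi_\beta$ be the genus zero vacuum conformal block [TUY]. This is a linear form on $L\otimes L$ with $\Psi_\beta(1\otimes1)=1$. It vanishes on the image of $X\otimes\varphi$ whenever $\varphi$ is regular at infinity.

Substitute $y_1(\zeta)=\sqrt{a+\zeta}$, with $y_{10}=\beta$, and $y_\nu=0$ for $\nu>1$. The coefficients of (1.3) become linear combinations, with constant coefficients, of the vectors
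$$(X_1\otimes\varphi_1)\cdots(X_k\otimes\varphi_k)(1\otimes1),\qquad\varphi_i\in\mathbb C[a][Y,\zeta^{-1}].$$
We claim that the value of $\Psi_\beta$ on such a vector is a polynomial in $a$.

Division by a power of the monic polynomial $Y^2-a$ gives $\varphi_1=\varphi^++\varphi^-$, where $\varphi^+\in\mathbb C[a][Y]$ and $\varphi^-$ vanishes at infinity. The part $\varphi^-$ contributes nothing. The operator $X_1\otimes\varphi^+$ kills $1\otimes1$. Moving it to the right produces shorter products of the same kind, and residues at infinity that lie in $\mathbb C[a]$. The claim follows by induction on $k$.

By Proposition 1, every element of $\mathcal M$ thus gives a polynomial in $a$. But $f_j$ gives $\binom{3/2}{j}a^{3-j}$, which is not a polynomial for $j\ge4$. So $f_j\notin M$. ∎

**Remark.** The $f_j$ do not depend on $x$, so they are also orthogonal to the fermionic equations of [IT]. Theorem 7 therefore remains true when those equations are added to $C$. The equations of [ISW] in the principal realization come from $\Omega_0$ and already lie in $C$.

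We now write down a missing equation for $sl_2$. By Corollary 4 there is exactly one equation of order 6 and degree 8, up to a scalar. By Theorem 7 it does not lie in $C$.

To compute it, define a linear form on $W$ by substituting $y(\zeta)=\sqrt{1+\zeta}$ and requiring $1\mapsto1$ and $\gamma_\lambda1\mapsto0$ for $\lambda\neq\emptyset$. Among the basis vectors of Theorem 3, it is nonzero only on the $s_0^cs_1^e$. So each of its components whose degree exceeds its order lies in $I$.

With $y_0=1$, the relations for $\Gamma_k$ give
$$\gamma_3\gamma_11=Q_{31}-2y_2,\qquad\gamma_5\gamma_11=Q_{51}+y_1Q_{31}-2y_3,$$
$$\gamma_7\gamma_11=Q_{71}+y_1Q_{51}+y_2Q_{31}-2y_4,\qquad\gamma_5\gamma_31=Q_{53}-y_2Q_{31}-2y_4+y_1\gamma_5\gamma_11 .$$
Hence the form takes the values $-\frac14,\ \frac14,\ -\frac{15}{64},\ -\frac3{64}$ on $Q_{31},\ Q_{51},\ Q_{71},\ Q_{53}$. It vanishes on the other nonconstant $Q_\lambda$ of degree at most 8.

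Its component of order 2 and degree 4 is a multiple of equation (3.7) of [B2]. Its component of order 6 and degree 8, multiplied by $61440$, is the new equation
$$\begin{aligned}&20H_0^2\big(4H_2^4-8H_0H_2^2H_4+H_0^2H_4^2+4H_0^2H_2H_6-H_0^3H_8\big)\\&\quad+4H_0^4(H_0H_4-5H_2^2)\,Q_{31}(H)+16H_0^5H_2\,Q_{51}(H)-H_0^6\big(5Q_{71}(H)+Q_{53}(H)\big)=0 .\end{aligned}$$
Explicitly, $Q_{kl}(H)=q_kq_l+2\sum_{i=1}^l(-1)^iq_{k+i}q_{l-i}$, where $\sum q_kz^k=\exp\sum_{j\ \rm odd}H_jz^j/j$.

## 5. Appendix. Proof of Theorem 5.

We identify $\mathcal M$ with a space of equivariant polynomial maps and compute its character as an Euler characteristic. Such spaces of maps, and the use of Ramanujan's sum for their characters, occur in the work of Fishel, Grojnowski and Teleman [FGT]. The additional point needed here is that these maps are generated by currents.

Let $\ell\ge3$ and $\mathfrak s=sl_2$, with standard basis $e,f,\mathsf h$. Let $U$ be the basic module of $\widehat{sl}_{2\ell}$, with vacuum $v_0$. We have
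$$sl_{2\ell}=(\mathfrak s\otimes1)\oplus(1\otimes sl_\ell)\oplus(\mathfrak s\otimes sl_\ell).$$
The two diagonal blocks generate $L\otimes L$ from $v_0$, and $(\mathsf h\otimes X)(\zeta)=\bar X(\zeta)$ on this subspace. Below, stars denote graded duals.

**Theorem B** ([H]). *There is a decomposition $U=\bigoplus_{0\le j\le\ell/2}V_j\otimes L_j$, with $j$ an integer. Here $V_j$ is the irreducible $\hat{\mathfrak s}$-module of level $\ell$ and spin $j$, and $L_j$ is the irreducible $\widehat{sl}_\ell$-module with highest weight $\Lambda_j+\Lambda_{\ell-j}$. The highest weight vector of $V_j\otimes L_j$ is $v_j=\prod_{i=1}^j(e\otimes E_{i,\ell+1-i})_{-1}v_0$.*

**Theorem C** (Teleman [T], for $sl_2$). *Let $E_1,\dots,E_r$ be irreducible $\mathfrak s$-modules of spins $j_1,\dots,j_r$, on which $\mathfrak s[\zeta]$ acts by evaluation at distinct points. The relative homology $H_k(\mathfrak s[\zeta],\mathfrak s;V_j^*\otimes E_1\otimes\dots\otimes E_r)$ vanishes unless no $2j_a+1$ is divisible by $\ell+2$ and*
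$$k=\sum_a\Big\lfloor\frac{2j_a+1}{\ell+2}\Big\rfloor .$$

Let $R=\mathbb C[\zeta_1,\dots,\zeta_m]$. Let $a\zeta^k\in\mathfrak s[\zeta]$ act on $\mathfrak s^{\otimes m}\otimes R$ as $\sum_i\zeta_i^k({\rm ad}\,a)_i$. Consider the $R$-module of coinvariants
$$\mathcal C_j=(V_j^*\otimes\mathfrak s^{\otimes m}\otimes R)_{\mathfrak s[\zeta]}.$$
Its fibres at distinct points are dual to spaces of conformal blocks. So its rank is given by the fusion rules [TUY]. The rank is the number $N_m(j)$ of sequences $0=j_0,j_1,\dots,j_m=j$ of integers in $[0,\ell/2]$ in which every step is *allowed*. A step is allowed if it changes $j_i$ by $\pm1$, or if it fixes $j_i$ and $0<2j_i<\ell$.

**Lemma 8.** *The module $\mathcal C_j$ is torsion-free, and $H_k(\mathfrak s[\zeta],\mathfrak s;V_j^*\otimes\mathfrak s^{\otimes m}\otimes R)=0$ for $k>0$.*

Proof. By [GL], $V_j^*$ has a resolution by modules induced to $\mathfrak s[\zeta]$ from finite-dimensional $\mathfrak s$-modules. Hence the homology is computed by a complex $\mathcal F$ of free $R$-modules of finite rank. The fibre of $\mathcal F$ at a point of $\mathbb C^m$ computes the homology with coefficients in the corresponding evaluation modules.

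Suppose the coordinates of the point take $r$ distinct values, with multiplicities $m_1,\dots,m_r$, and put $c=m-r$. The spins that occur satisfy $j_a\le m_a$. By Theorem C, the homology of the fibre lies in degrees at most
$$\sum_a\lfloor2m_a/(\ell+2)\rfloor\le\sum_a\lfloor2m_a/5\rfloor .$$
The summand on the right is zero for $m_a=1$, and is at most $m_a-2$ for $m_a\ge2$. So the homology lies in degrees at most $\max(c-1,0)$. Near this point, $\mathcal F$ is therefore homotopy equivalent to a free complex of at most that length.

Let $\mathfrak p$ be a prime ideal of height $\kappa$. A general point of its zero set has $c\le\kappa$. So $\mathcal F_{\mathfrak p}$ is equivalent to a free complex of length at most $\max(\kappa-1,0)$.

If the higher homology were nonzero, we could take $\mathfrak p$ minimal in its support. This would contradict the acyclicity lemma ([E], Lemma 20.11). So $\mathcal F$ is a resolution of $\mathcal C_j$.

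For $\kappa\ge1$, the projective dimension of $(\mathcal C_j)_{\mathfrak p}$ is then less than $\kappa$. By the Auslander–Buchsbaum formula, $\mathfrak p$ is not an associated prime. Thus $\mathcal C_j$ is torsion-free. ∎

For $w\in V_j^*$ and $w'\in L_j^*$, consider the rational functions
$$\big\langle w\otimes w',\ (a_1\otimes X_1)(\zeta_1)\cdots(a_m\otimes X_m)(\zeta_m)v_0\big\rangle .\tag{5.1}$$
They define a pairing of $V_j^*\otimes\mathfrak s^{\otimes m}\otimes R$ with $L_j^*\otimes sl_\ell^{\otimes m}$. This pairing factors through $\mathcal C_j$, because $\mathfrak s[\zeta]v_0=0$ and
$$[a\zeta^k,(a'\otimes X)(\zeta_i)]=\zeta_i^k\,([a,a']\otimes X)(\zeta_i).\tag{5.2}$$

The next lemma is an instance of level-rank duality [NT]. We include a proof in the form we need.

**Lemma 9.** *The pairing (5.1) has rank at least $N_m(j)$ over $\mathbb C(\zeta_1,\dots,\zeta_m)$. Hence no nonzero element of $\mathcal C_j$ lies in its kernel.*

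Proof. We use induction on $m$, the case $m=0$ being clear.

The matrix elements of the fields $(a\otimes X)(1)$ between $V_{j'}\otimes L_{j'}$ and $V_j\otimes L_j$ define a multilinear form. It is invariant under the loop algebras of both $\mathfrak s$ and $sl_\ell$. The invariant forms on $V_j^*\otimes\mathfrak s\otimes V_{j'}$ make up a space of dimension one if the step $j'\to j$ is allowed, and of dimension zero otherwise. So our form is a product $A_{j'}\otimes A'_{j'}$, where $A_{j'}$ is an invariant form on $V_j^*\otimes\mathfrak s\otimes V_{j'}$ and $A'_{j'}$ is an invariant form on $L_j^*\otimes sl_\ell\otimes L_{j'}$.

Both factors are nonzero for every allowed step. For steps $\pm1$, this follows from $v_{j+1}=(e\otimes E_{j+1,\ell-j})_{-1}v_j$ and the adjoint relation. For a step fixing $j$, take $X$ diagonal and traceless. Then
$$(\mathsf h\otimes X)_0v_j=\sum_{i\le j}(X_{ii}+X_{\ell+1-i,\ell+1-i})\,v_j ,$$
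which is nonzero for some $X$ when $0<2j<\ell$.

The $A_{j'}$ together pair $V_j^*\otimes\mathfrak s$ with $\bigoplus V_{j'}$, where the sum is over the allowed $j'$. The kernel of this pairing in $\bigoplus V_{j'}$ is a submodule containing none of the summands. Since the summands are irreducible and pairwise non-isomorphic, the kernel is zero. So any linear form on the part of $\bigoplus V_{j'}$ of depth at most $D$ is induced by an element of $V_j^*\otimes\mathfrak s$. The same holds for $\bigoplus L_{j'}$.

For each allowed $j'$, the inductive hypothesis gives a nonzero minor of size $N_{m-1}(j')$ of the pairing in the variables $\zeta_2,\dots,\zeta_m$. We may take its rows and columns to be homogeneous decomposable tensors.

In each row, replace the vector of $V_{j'}^*$ by an element of $V_j^*\otimes\mathfrak s$ that induces it up to depth $D$, and induces zero on the other summands up to that depth. Do the same with the columns. This gives a square matrix of pairings (5.1), of size $\sum_{j'}N_{m-1}(j')=N_m(j)$.

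Evaluate this matrix at $(1,\varepsilon\zeta_2,\dots,\varepsilon\zeta_m)$. When the last $m-1$ fields are applied to $v_0$, the component of conformal weight $k$ scales as $\varepsilon^{k-m+1}$. So all entries are $O(\varepsilon^{1-m})$. For large $D$, the matrix differs by $O(\varepsilon^{D+2-m})$ from the block diagonal matrix formed by the chosen minors. The latter matrix is nonsingular and independent of $D$. Hence our matrix is nonsingular when $D$ is large.

Since $\mathcal C_j$ has rank $N_m(j)$, the kernel of the pairing in $\mathcal C_j$ is torsion. It is zero by Lemma 8. ∎

Extend the principal degree from $L\otimes L$ to $U$ by giving $(a\otimes E_{ii'})_{-k}$ degree $\ell k+i-i'$. For $\varphi=\sum\varphi_k\zeta^k\in\mathfrak s[[\zeta]]$, give the coordinates of $\varphi_k$ degree $\ell k$.

Let $\mathcal E_m$ be the space of $\mathfrak s[\zeta]$-equivariant polynomial maps $\mathfrak s[[\zeta]]\to U$ that are homogeneous of order $m$ in $\varphi$. Since ${\rm Sym}^m(\mathfrak s[\zeta])=(\mathfrak s^{\otimes m}\otimes R)^{S_m}$, we have
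$$\mathcal E_m^*=\big(U^*\otimes{\rm Sym}^m(\mathfrak s[\zeta])\big)_{\mathfrak s[\zeta]}=\bigoplus_j\mathcal C_j^{S_m}\otimes L_j^* .$$

**Proposition 10.** *Restriction to $\varphi=y(\zeta)\mathsf h$ is a degree-preserving isomorphism of $\mathcal E_m$ onto the part of $\mathcal M$ of order $m$.*

Proof. By (5.2), the coefficients of
$$(\varphi(\zeta_1)\otimes X_1)(\zeta_1)\cdots(\varphi(\zeta_m)\otimes X_m)(\zeta_m)\,u,\qquad u\in U(\widehat{sl}_\ell)v_0,$$
lie in $\mathcal E_m$. They span a graded $\widehat{sl}_\ell$-submodule $\mathcal N$.

The modules $L_j$ are irreducible and pairwise non-isomorphic. If $\mathcal N\ne\mathcal E_m$, there is therefore a nonzero $c\in\mathcal C_j^{S_m}$, for some $j$, such that $c\otimes L_j^*$ is orthogonal to $\mathcal N$. Taking $u=v_0$, we see that $c$ lies in the kernel of (5.1). This contradicts Lemma 9.

So $\mathcal N=\mathcal E_m$. By Proposition 1, its restriction is exactly the part of $\mathcal M$ of order $m$.

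It remains to check injectivity. The module $U$ is integrable, so each element of $\mathcal E_m$ is equivariant under $SL_2(\mathbb C[[\zeta]])$. Every $\varphi$ with $\varphi_0$ regular semisimple is conjugate to some $y(\zeta)\mathsf h$, and such $\varphi$ are dense. ∎

**Proof of Theorem 5.** Let $X^k$ mark the eigenvalue $2k$ of $\mathsf h$. The module $U$ is the total charge zero part of two copies of the charged fermionic Fock space, with the central Heisenberg algebra removed. Hence
$${\rm ch}\,U=\frac{(\rho;\rho)_\infty}{(q;q)_\infty^2}\sum_{k\in\mathbb Z}q^{k^2}X^k,\qquad{\rm ch}\,\mathbb C[\tilde x]=\frac{(\rho;\rho)_\infty}{(q;q)_\infty}.$$

By Lemma 8, the character of $\mathcal E_m$ is the Euler characteristic of the relative Chevalley–Eilenberg complex
$$\big(\Lambda^\bullet(\zeta\mathfrak s[\zeta])\otimes U^*\otimes{\rm Sym}^m(\mathfrak s[\zeta])\big)_{\mathfrak s}.$$
To take $\mathfrak s$-coinvariants, we multiply a character by $1-X$ and extract the constant term in $X$, denoted CT. Summing over $m$ and applying Proposition 10, we obtain
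$$\sum\dim M_{m,d}\,t^mq^d=\frac1{(q;q)_\infty}\,{\rm CT}\left[\frac{(\rho;\rho)_\infty(X;\rho)_\infty(\rho/X;\rho)_\infty}{(t;\rho)_\infty(tX;\rho)_\infty(t/X;\rho)_\infty}\sum_{k\in\mathbb Z}q^{k^2}X^k\right].$$

Apply Ramanujan's ${}_1\psi_1$ sum ([GR], (5.2.1)) with $a=1/t$, $b=t$ and $z=tX$. It shows that the fraction inside the brackets equals
$$\frac{(t\rho;\rho)_\infty}{(t^2;\rho)_\infty}\sum_{k\in\mathbb Z}c_kX^k,\qquad\text{where}\quad c_{-k}=-c_{k+1}=\prod_{i=1}^k\frac{t-\rho^i}{1-t\rho^i}\quad(k\ge0).$$
The constant term is therefore $(t\rho;\rho)_\infty/(t^2;\rho)_\infty$ times $\sum_{k\ge0}(q^{k^2}-q^{(k+1)^2})c_{-k}$. This is (3.1). ∎
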